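\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand*{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{quest}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}[1]{\mathcal{V}_{#1}}
\newcommand{\cE}[1]{\mathcal{E}_{#1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\en}{\mathsf{i}}
\newcommand{\ex}{\mathsf{o}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\hd}{\hat\delta}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\viol}{viol}
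\DeclareMathOperator{\dist}{dist}

\title[A dichotomy for the covering radius]{A dichotomy for the covering radius of sofic shifts with real costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meyerovitch and Young showed that the covering radius of a primitive sofic shift is rational and computable. We give each substitution of symbols its own real cost, and prove that their conclusions hold exactly when the costs are commensurable. We also answer their questions about real payoffs. In particular, a mean payoff game on primitive graphs with payoffs in $\Q(\sqrt2)$ can have the value $\pi$, and it is undecidable whether such a game has the value $0$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{cost function} on a finite alphabet $\Sigma$, with $|\Sigma|\ge2$, is a map $d:\Sigma\times\Sigma\to[0,\infty)$ that vanishes exactly on the diagonal. The covering radius $R_d(X)$ of a shift space $X\subseteq\Sigma^\Z$ is the worst-case cost per symbol of turning a long word into a word of $X$. For the Hamming cost this quantity was studied in \cite{EMS}, in connection with error correction in constrained systems. Other costs describe channels on which some errors are more expensive than others.

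Meyerovitch and Young \cite{MY} proved that the Hamming covering radius of a primitive sofic shift is a rational number that can be computed from a presentation. They derive this from the same statement for non-alternating mean payoff games \cite{MY0} with integer payoffs. They then ask whether a game with payoffs in $\Q(\sqrt2)$ has its value in $\Q(\sqrt2)$, and whether that value can be computed exactly \cite[Question 6.1]{MY}. They also ask whether optimal play for real payoffs is sofic and can be taken periodic \cite[Question 6.2]{MY}.

All of these questions have negative answers. Our first theorem determines every cost function to which the results of \cite{MY} extend.

\begin{thm}\label{thm:dichotomy}
For a cost function $d$ on $\Sigma$, the following are equivalent:
\begin{enumerate}
\item The nonzero values of $d$ are rational multiples of one another.
\item The numbers $R_d(X)$, for primitive sofic shifts $X\subseteq\Sigma^\Z$, span a finite-dimensional vector space over $\Q$.
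\item There is an algorithm that decides whether $R_d(X)=R_d(X')$, given primitive labeled graphs presenting $X$ and $X'$.
\end{enumerate}
This remains true if \textup{(2)} and \textup{(3)} are restricted to shifts of finite type.
\end{thm}

That (1) implies (2) and (3) follows from \cite{MY}; the converses are our contribution. The second theorem shows how rich the set of covering radii becomes. Call a real number \emph{easy} if it can be computed to $n$ binary places in space $O(n)$ and time $2^{o(n)}$. Algebraic numbers, $e$ and $\pi$ are easy.

\begin{thm}\label{thm:radii}
Let $d_1,d_2$ be nonzero values of a cost function $d$ whose ratio is neither rational nor a Liouville number. There is $c>0$ such that, for all easy $x_1,x_2\in(0,c)$, some mixing shift of finite type $X$ has $R_d(X)=x_1d_1+x_2d_2$.
\end{thm}

For instance, if changing $0$ to $1$ costs $1$ and changing $1$ to $0$ costs $\sqrt2$, then $\pi/n$ is the covering radius of a binary mixing shift of finite type for every large $n$. For games the Diophantine hypothesis is exact: every easy number is the value of a game on primitive graphs with payoffs in $\Q+\Q\alpha$ if and only if $\alpha$ is neither rational nor Liouville.

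The closest earlier results concern tropical matrices. Daviaud, Guillon and Merlet \cite{DGM} showed that the corresponding joint spectral radius is uncomputable when infinite entries are allowed, and computable when all entries are finite and rational; see also \cite{Gau}. Primitive games belong to the finite-entry regime, where all differences between entries stay bounded. Aperiodic optimal schedules for real data appear in the heap models of \cite{MV,BM}. Our proofs use two ideas from elsewhere. Storing a counter as a multiple of an irrational number modulo $1$ comes from Miller's work on timed automata \cite{Mil}. A finite system that simulates itself at ever finer scales, given its own description, comes from G\'acs \cite{Gacs} and from the fixed-point tilings of \cite{DRS}. The difficulty specific to our setting is that no rule can be enforced exactly, since a small violation incurs only a small penalty.

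Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:register} introduces register systems, our tool for building games. In Section~\ref{sec:games} we deduce Theorems~\ref{thm:dichotomy} and~\ref{thm:radii} from two results about games and prove the first of them. The second is proved in Section~\ref{sec:self}. Section~\ref{sec:restrictions} gives restrictions on the possible values and treats optimal strategies. Section~\ref{sec:concluding} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs, shifts and the covering radius}
Graphs are finite and directed, and may have loops and parallel edges. We write $\cV{G}$ and $\cE{G}$ for the vertices and edges of $G$, and $s(e)$ and $t(e)$ for the source and target of an edge. A graph is \emph{primitive} if for some $n$ any two vertices are joined by a walk of length $n$. A \emph{primitive sofic shift} is the set of label sequences of bi-infinite walks in a primitive labeled graph. A mixing shift of finite type is such a shift, and a primitive presentation can be computed from its forbidden words \cite[Chapters 2 and 4]{LM}.

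For $w,y\in\Sigma^n$ put $d(w,y)=\sum_i d(w_i,y_i)$. For a primitive sofic shift $X$ let
\[
R_d(X):=\lim_{n\to\infty}\frac1n\max_{w\in\Sigma^n}\min_{y\in X}d(w,y_{[1,n]}).
\]

\subsection{Non-alternating games}
A \emph{game} consists of primitive graphs $G,H$ and a payoff function $P:\cE{G}\times\cE{H}\to\R$. Alice chooses a walk $w$ of length $n$ in $H$, and Bob replies with a walk $q$ of length $n$ in $G$. Set
\[
\val(w):=\min_q\sum_{i=1}^nP(q_i,w_i),\qquad V_n:=\max_w\val(w).
\]
Either player can join two walks by changing boundedly many edges. Hence $|V_{n+m}-V_n-V_m|\le C\|P\|$, where $\|P\|=\max|P|$ and $C$ depends only on $G$ and $H$. By Fekete's lemma the \emph{value} $V=\lim V_n/n$ exists, and
\begin{equation}\label{eq:rate}
|V_n-nV|\le C\|P\|.
\end{equation}
The number $R_d(X)$ is the value of the game in which $G$ presents $X$, the graph $H$ has one vertex and $\cE{H}=\Sigma$, and $P(e,a)$ is the cost of changing $a$ into the label of $e$. By \cite[Theorem C]{MY}, the value of a game with integer payoffs is rational and computable from $G,H,P$.

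We call a game \emph{simple} if $H$ has one vertex and any two vertices of $G$ are joined by a walk of length $2$. In a simple game $V_{n+m}\ge V_n+V_m$, so $V_n\le nV$.

\subsection{Counter machines and easy numbers}
A \emph{counter machine} is a graph with an initial vertex, a final vertex and finitely many counters. Each vertex declares each counter to be zero or positive. Each edge changes each counter by $-1$, $0$ or $1$. It may decrease only counters declared positive at its source, and increase only counters declared positive at its target. Given initial contents, a \emph{run} is a walk from the initial vertex along which all declarations are true. It is \emph{accepting} if it ends at the final vertex. It is undecidable whether a machine with two counters, initially zero, has an accepting run \cite{Min}.

A nondeterministic Turing machine \emph{computes} $x\in\R$ if there are integers $x(n)$ with $|2^nx-x(n)|\le1$ such that, on input $n$, some computation accepts and every accepting computation outputs $x(n)$. We call $x$ \emph{easy} if such a machine works in space $O(n)$ and time $2^{o(n)}$. Deterministic machines are a special case.

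\section{Register systems and penalties}\label{sec:register}

From now on $\alpha$ is irrational and $\Lambda:=\Z+\Z\alpha$. Distances between vectors in this section are taken in the maximum norm.

\begin{definition}
A \emph{register system} consists of a graph $\Delta$ whose vertices are positive integers, a finite set $I$ of \emph{registers}, and the following data. Each vertex $u$ has a \emph{box} $O_u\subset\R^I$, a product of nonempty compact intervals with endpoints in $\Lambda$. Each edge $e$ has an \emph{increment} $v(e)\in\Lambda^I$ and a \emph{reward} $f(e)\in\Lambda$. We extend $v$ and $f$ additively to words over $\cE{\Delta}$.

A walk $e_1\cdots e_n$ through the vertices $u_0,\dots,u_n$ is \emph{$\varepsilon$-feasible} if there is $\xi_0\in\R^I$ such that each \emph{state} $\xi_j=\xi_0+v(e_1\cdots e_j)$, $0\le j\le n$, lies within $\varepsilon$ of $O_{u_j}$.
\end{definition}

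To treat words that are not walks, add one coordinate: let $\hat v(e)=(v(e),t(e)-s(e))$ and $\hat O_u=O_u\times\{u\}$. For a word $w=e_1\cdots e_n$ define
\[
\viol(w):=\dist\bigl(\hat v(w),\hat O_{t(e_n)}-\hat O_{s(e_1)}\bigr),\qquad
\Gamma(w):=\max_{w=w_1\cdots w_m}\sum_{j=1}^m\viol(w_j),
\]
where the maximum is over all factorizations. The \emph{penalty} $\Gamma(w)$ is at least the sum of the penalties of any disjoint subwords of $w$, and it vanishes on $0$-feasible walks. If $t(e)\ne s(e')$, then $\viol(ee')\ge1$.

\begin{lemma}\label{lem:marks}
For $0<\varepsilon\le1$, one can mark at most $\Gamma(w)/\varepsilon$ letters of $w$ so that every subword without marked letters is an $\varepsilon$-feasible walk.
\end{lemma}
\begin{proof}
Suppose that a walk is not $\varepsilon$-feasible. Then the $\varepsilon$-neighborhoods of the boxes $O_{u_j}-v(e_1\cdots e_j)$ have no common point. Being boxes, two of them are disjoint, and the subwalk between these two times has violation greater than $2\varepsilon$. So any word that is not an $\varepsilon$-feasible walk has penalty at least $\varepsilon$. Now read $w$ from the left. Mark a letter when the word read since the previous mark stops being an $\varepsilon$-feasible walk.
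\end{proof}

\begin{lemma}\label{lem:game}
From a register system and $K\in\N$ one can construct a simple game with $\cE{H}=\cE{\Delta}$ and payoffs in $\Lambda$ such that, uniformly in $w$,
\[
\val(w)=f(w)-K\Gamma(w)+O(1).
\]
\end{lemma}
\begin{proof}
The vertices of $G$ are $0$ and the signed standard basis vectors of $\R^I\times\R$. For each vertex $\sigma$ and all $b,b'\in\{0,\sigma\}$ there is an edge $(b,\sigma,b')$ from $b$ to $b'$. Its payoff against $e$ is
\begin{equation}\label{eq:payoff}
f(e)-K\Bigl(\sigma\cdot\hat v(e)+\mathbf 1_{b=0}\min_{\xi\in\hat O_{s(e)}}\sigma\cdot\xi-\mathbf 1_{b'=0}\max_{\xi\in\hat O_{t(e)}}\sigma\cdot\xi\Bigr).
\end{equation}
Requiring Bob to start and end at $0$ changes $\val(w)$ by $O(1)$. Such a reply amounts to a factorization of $w$ together with a choice of $\sigma$ for each factor. For a box $O$ we have $\dist(z,O)=\max_\sigma(\sigma\cdot z-\max_{\xi\in O}\sigma\cdot\xi)$. So with the best $\sigma$, the factor $w_j$ costs Bob $f(w_j)-K\viol(w_j)$.
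\end{proof}

The following example is a version of the Sturmian schedules in \cite{MV,BM}.

\begin{example}\label{ex:rotation}
Let $\alpha>0$ and $n\ge1$, and fix an integer $C>n+\alpha$. Take one vertex with box $[-C,C]$ and two loops, with increments $n+\alpha-1$ and $-1$ and rewards $1$ and $0$. Then $(n+\alpha)f(w)=|w|+v(w)$ and $|v(w)|\le2C+\Gamma(w)$. There are $0$-feasible walks of every length. So for $K=1$ the value is $1/(n+\alpha)$.
\end{example}

\section{Mean payoff games with real payoffs}\label{sec:games}

Our two results on games are as follows. For $\alpha=\sqrt2$ they answer the two parts of \cite[Question 6.1]{MY}.

\begin{thm}\label{thm:undecidable}
For each irrational $\alpha$, it is undecidable whether a simple game has the value $0$, where the payoffs $p+q\alpha$ are given as pairs of integers.
\end{thm}

\begin{thm}\label{thm:values}
Let $\alpha$ be neither rational nor Liouville, let $x_1,x_2$ be easy, and let $\varepsilon>0$. There is a simple game with value $x_1+x_2\alpha$, all of whose payoffs have the form $p+q\alpha$ with $p,q\in\Q$ and $|p-x_1|,|q-x_2|<\varepsilon$.
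\end{thm}

We pass from games to covering radii by means of the next statement.

\begin{prop}\label{prop:reduction}
Suppose that the cost function $d$ takes the values $1$ and $\alpha$. There is a rational $c>0$ with the following property. From any simple game with payoffs $p+q\alpha$, where $p,q\in\Q\cap(0,c]$, one can compute a mixing shift of finite type $X\subseteq\Sigma^\Z$ with $R_d(X)=V$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:dichotomy} and~\ref{thm:radii}, assuming the three statements above]
For Theorem~\ref{thm:radii}, divide $d$ by $d_1$ and combine Theorem~\ref{thm:values} with Proposition~\ref{prop:reduction}.

If condition (1) of Theorem~\ref{thm:dichotomy} holds, a multiple of $d$ is integer-valued, and \cite[Theorem C]{MY} gives (2) and (3). If it fails, rescale $d$ so that it takes the values $1$ and $\alpha\notin\Q$. Given a simple game with payoffs in $\Lambda$, choose an integer $B$ exceeding all their coefficients in absolute value. Proposition~\ref{prop:reduction} applies to the payoffs $\frac{c}{2B}(P+B+B\alpha)$ and yields a shift with covering radius
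\[
\frac{c}{2B}V+\frac c2(1+\alpha).
\]
The game with $P=0$ yields the radius $\frac c2(1+\alpha)$. Comparing the two radii decides whether $V=0$, so (3) fails by Theorem~\ref{thm:undecidable}.

If $\alpha$ is transcendental, the values $1/(n+\alpha)$ of Example~\ref{ex:rotation} are linearly independent over $\Q$, so (2) fails. If $\alpha$ is algebraic, it is not Liouville. Then (2) fails by Theorem~\ref{thm:radii}, applied with $x_1=x_2$ ranging over the algebraic numbers in $(0,c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $d(a_1,b_1)=1$ and $d(a_2,b_2)=\alpha$. Let $\mu$ be the least nonzero value of $d$, and fix a symbol $0\in\Sigma$. Put $\eta=1/(100|\Sigma|^2)$, and choose a rational $c>0$ with $c\le\eta/4$ and $4c(1+\alpha)\le\eta\mu$.

Take $L$ such that $Lp$ and $Lq$ are integers and $Lp\ge|\cE{G}|$ for all payoffs $p+q\alpha$. We need \emph{code words} $z_h\in\Sigma^L$, $h\in\cE{H}$, with two properties:
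\begin{itemize}
\item[(C1)] For each $b\in\Sigma$, every subword of length $L$ of any $z_hz_{h'}$ contains at least $20\eta L$ disjoint occurrences of $bb$.
\item[(C2)] Each $z_h$ differs in more than $L/4$ places from every other code word, and from every subword of length $L$ of any $z_{h'}z_{h''}$ at an offset $1,\dots,L-1$.
\end{itemize}
For uniformly random words, each of these $O(L)$ conditions fails with exponentially small probability, by the bounded differences inequality. So suitable $L$ and code words exist, and can be found by search.

Identify $\cE{G}$ with the residues modulo $|\cE{G}|$. Suppose that a block $y\in\Sigma^L$ differs from $z_h$ in at most $3\eta L$ places. By (C2) this determines $h$, the \emph{type} of $y$. The \emph{edge} $e$ of $y$ is the residue of the sum of these places. Write $LP(e,h)=n_1+n_2\alpha$. We call $y$ \emph{paid} if, for $j=1,2$, there are at least $n_j$ places where $z_h$ has $a_j$ and $y$ has $b_j$. In that case $d(z_h,y)\ge LP(e,h)$.

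A position $i$ of $y\in\Sigma^\Z$ is \emph{$\theta$-aligned} if each of the blocks starting at $i$ and at $i+L$ differs from a code word in at most $\theta L$ places. By (C2), distinct $2\eta$-aligned positions are at least $L$ apart. The position $i$ is \emph{active} if it is $\eta$-aligned and $y_{[i-L,i+3L)}$ does not contain $0^L$. Define the shift of finite type $X$ by two rules: the block at each active position is paid, and if $i$ and $i+L$ are active then the edges of their blocks are consecutive in $G$.

\emph{Mixing.} Clearly $0^\Z\in X$. Given $y\in X$, replace all symbols outside an interval by $0$. Every active position of the new point was active in $y$, with the same two blocks. So the new point is in $X$. The rules involve windows of length $5L$, so two such points can be combined at any separation of at least $5L$.

\emph{Upper bound.} Extend $w\in\Sigma^n$ by zeros. By (C1) and the spacing noted above, it has at most $n/L+O(1)$ positions that are $2\eta$-aligned. Split them into maximal arithmetic progressions with difference $L$. For each progression take Bob's best reply to its sequence of types. Since $V_m\le mV$ and $V>0$, the total payoff is at most $nV/L+O(1)$.

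Consider one of these blocks, with type $h$ and assigned edge $e$, and write $LP(e,h)=n_1+n_2\alpha$. For each $b$, at least $18\eta L$ of the disjoint occurrences of $bb$ in $z_h$ are intact in the block. Change one symbol to $b_1$ in each of $n_1$ intact pairs $a_1a_1$, and one symbol to $b_2$ in each of $n_2$ other intact pairs $a_2a_2$. Since $n_1\ge|\cE{G}|$, we can choose between left and right symbols so that the new block has edge $e$. It is paid, and the changes cost exactly $LP(e,h)$.

The resulting point $y$ differs from $w$ in at most $4cL\le\eta L$ places in any window of length $L$. So its active positions are $2\eta$-aligned in $w$, and $y\in X$. This proves $R_d(X)\le V$.

\emph{Lower bound.} Let $\val(h_1\cdots h_m)=V_m$, let $w=z_{h_1}\cdots z_{h_m}$, and let $y\in X$. Call the $j$th block of $y_{[1,mL]}$ \emph{heavy} if it differs from $z_{h_j}$ in more than $\eta L$ places. Call it \emph{good} if $2\le j\le m-2$ and none of the blocks $j-1,\dots,j+2$ is heavy. By (C1), good blocks start at active positions.

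If $r$ blocks are heavy, then at most $4r+3$ are not good. The gaps between stretches of good blocks have length at least $4$, so the edges of the good blocks extend to a walk of length $m$ in $G$. Every payoff is at most $c(1+\alpha)$. Therefore
\[
d(w,y_{[1,mL]})\ge LV_m-(4r+3)c(1+\alpha)L+r\eta\mu L\ge LV_m-3c(1+\alpha)L,
\]
and $R_d(X)\ge V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Given a machine with two counters, we build a register system in which Alice names a reward $\rho$ and must then exhibit an accepting run with safety margin $\rho$.

Fix an integer $C>|\alpha|+3$. The registers are $Y_i,Y_i^+,Y_i^-$ for $i=1,2$. Add three vertices $o,g,z$ to the machine. Add a loop at $o$ and edges from $o$ to $g$, from $g$ to the initial vertex, from the final vertex to $z$, and from $z$ to $o$, all with increment $0$. The remaining edges are as follows, where $\lambda$ ranges over $\{\pm1,\pm\alpha\}$.
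\begin{itemize}
\item At $g$ there are loops that add $\lambda$ to both $Y_i^+$, add $-\lambda$ to both $Y_i^-$, and have reward $\lambda$. All other rewards are $0$.
\item An edge of the machine that changes counter $i$ by $\epsilon_i$ becomes a family of parallel edges, indexed by integers $m_1,m_2\in[-C,C]$. Each adds $\epsilon_i\alpha+m_i$ to $Y_i,Y_i^+$ and $Y_i^-$.
\item At $z$ there are loops that add $\lambda$ to any one register.
\end{itemize}
We set $O_o=\{0\}$. Every other box is $[-C,C]^6$, with further conditions at the vertices of the machine: $Y_i=0$ where counter $i$ is declared zero, and $Y_i^-\ge0$, $Y_i^+\le1$ where it is declared positive. Apply Lemma~\ref{lem:game} with $K=8C+2$. The loop at $o$ shows that $V\ge0$.

Suppose that there is an accepting run, with counters at most $N$, where $N\ge1$. Let $\rho=\min_{1\le n\le N}\dist(n\alpha,\Z)$, a positive element of $\Lambda$. Alice collects $\rho$ at $g$. She follows the run, keeping $Y_i$ equal to the fractional part of $n\alpha$ when counter $i$ holds $n$. She then empties the registers at $z$. If the loops are taken in a suitable order, this is a $0$-feasible cycle at $o$ with reward $\rho$. Repeating it gives $V>0$.

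Suppose that there is no accepting run. Consider a \emph{round}, that is, a walk that leaves $o$ and ends on its first return. Let $\rho$ be its reward and $\varepsilon$ its penalty. Starting from $\xi_0=0$, all states are within $\varepsilon$ of their boxes. While the round is in the machine we have $Y_i^\pm=Y_i\pm\rho$ and $Y_i\equiv n\alpha\pmod 1$, where $n$ is the sum of the changes to counter $i$ so far. Hence
\begin{align*}
\rho&\le\dist(n\alpha,\Z)+\varepsilon&&\text{where the counter is declared positive,}\\
\dist(n\alpha,\Z)&\le\varepsilon&&\text{where it is declared zero.}
\end{align*}
Look at the first false declaration. If $n=0$ is declared positive, then $\rho\le\varepsilon$. If $n>0$ is declared zero, then the same $n$ was declared positive when it was first reached, so $\rho\le2\varepsilon$.

Any word $w$ is a concatenation of at most $2\Gamma(w)+1$ walks. Each of these consists of rounds, loops at $o$, and at most two further pieces with no interior visit to $o$. Such a piece contains at most one stretch of loops at $g$. The reward of that stretch equals its increment in $Y_1^+$, which is at most $2C$ plus its violation. Thus $f(w)\le2\Gamma(w)+4C(2\Gamma(w)+1)=K\Gamma(w)+4C$, and $V=0$.
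\end{proof}

\section{A register system that simulates itself}\label{sec:self}

In this section we prove Theorem~\ref{thm:values}. Put $x=x_1+x_2\alpha$. We construct register systems $\cR_k$ with a common graph and common boxes, working at scales $\delta_k\to0$. Edges of $\cR_{k+1}$ are imitated by walks of $\cR_k$ of one fixed length. Each such walk also computes more digits of $x$ and corrects the reward accordingly. We will see that abandoning this pattern at level $k$ gains Alice $O(\delta_k^2)$ and costs her a penalty of order $\delta_k$.

Throughout, $k$ is large, and $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$.

\subsection{Scales and constants}
Since $\alpha$ is not Liouville, there is an integer $\kappa\ge1$ such that $|p+q\alpha|\ge Q^{-\kappa}$ whenever $Q\ge2$ and $p,q$ are integers with $1\le q\le Q$. Let $J=8\kappa+12$ and $S=J+10$. Define $j_0=1$, $j_{k+1}=j_k+\lceil2j_k/S\rceil$, and
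\[
M_k=2^{j_k},\qquad Q_k=M_k^S,\qquad D_k=Q_k^{4\kappa+4},\qquad \delta_k=M_k^4/Q_k.
\]
We write $M$ for $M_k$. The ratio $Q_{k+1}/Q_k$ lies between $M^2$ and $2^SM^2$, and $M_{k+1}=O(M^{1.1})$. Consequently
\begin{equation}\label{eq:scales}
\begin{gathered}
M_{k+1}\delta_{k+1}=o(\delta_k),\qquad M^J\delta_k=M^{-6},\\
D_{k+1}/D_k=O(M^{J-4}),\qquad Q_{k+1}^{3\kappa+3}=o(D_k).
\end{gathered}
\end{equation}

Fix a \emph{clock}: a deterministic counter machine whose graph has no self-loops, and which on input $M$ executes $J$ nested loops of length $M$ and then empties its counters. Its counters never exceed $M$, and its running time is a polynomial $\ell(M)\ge M^J$ of degree $J$. Set
\[
N_k=2\ell(M_k)+16,\qquad T_k=N_0N_1\cdots N_{k-1}.
\]

We identify $p+q\alpha\in\Lambda$ with $(p,q)\in\Z^2$, and define norms on $\R^2$ by
\[
\|(p,q)\|_Q:=\bigl(Q^2(p+q\alpha)^2+Q^{-2\kappa}q^2\bigr)^{1/2}.
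\]
For $z\in\Lambda$ we have $|z|\le\|z\|_Q/Q$. For all $z\in\R^2$,
\begin{equation}\label{eq:normchange}
\|z\|_{Q_k}=O(M^{2\kappa})\|z\|_{Q_{k+1}},\qquad
\|z\|_{Q_k^3}=O(M^{6\kappa})\|z\|_{Q_{k+1}^3}.
\end{equation}

\begin{lemma}\label{lem:lattice}
Let $Q\in\{Q_k,Q_k^3\}$, and let $\alpha'\in\Q$ satisfy $|\alpha-\alpha'|\le Q^{-\kappa-1}$. There are:
\begin{enumerate}
\item a rounding map $z\mapsto[z]_Q$ from $\Q^2$ to $\Z^2$ with $\|z-[z]_Q\|_Q=O(1)$;
\item a list of \emph{generators} $g_i\in\Z^2$, of fixed length, with $\|g_i\|_Q=O(M^3)$, such that each $z\in\Z^2$ equals $\sum n_ig_i$ for integers with $\sum|n_i|=O(M+\|z\|_Q/M^2)$.
\end{enumerate}
All of these can be computed deterministically from $M,Q,\alpha',z$ in polynomial time and linear space.
\end{lemma}
\begin{proof}
Let $q_n\le Q<q_{n+1}$ be denominators of consecutive convergents of $\alpha$. From $Q^{-\kappa}\le|q_n\alpha-p_n|<1/q_{n+1}$ we get $q_{n+1}<Q^\kappa$. So these convergents give two independent vectors in $\Z^2$ of norm at most $\sqrt2$.

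Let $\|\cdot\|'$ be the norm defined with $\alpha'$ in place of $\alpha$. It agrees with $\|\cdot\|_Q$ up to a factor $2$. Gauss's reduction algorithm finds a basis $b_1,b_2$ of $\Z^2$ that attains the successive minima of $\|\cdot\|'$, with an angle between $60^\circ$ and $120^\circ$. Thus $Q^{-\kappa}\le\|b_i\|'=O(1)$ and $|u_i|\,\|b_i\|'\le2\|u_1b_1+u_2b_2\|'$.

For (1), round the coordinates in this basis. For (2), take the vectors $M^hb_i$ with $h\ge0$ and $\|M^hb_i\|'\le M^3$. There are at most $2(3S\kappa+4)$ of them, and we pad the list with zeros. Expand each coordinate $u_i$ of $z$ in base $M$, leaving the top digit unrestricted. The top generator has norm above $M^2$, so the top digit is $O(\|z\|_Q/M^2)$.
\end{proof}

A \emph{$k$-approximant} is an integer $a$ with $|D_k\alpha-a|<3$. We call the residue classes modulo $6$ \emph{colors}. Each color contains exactly one $k$-approximant. Colors are needed because $\alpha$ may be uncomputable: the system has to measure $\alpha$, and the color removes the ambiguity in the measurement.

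Let $\tau\le M$ be a positive integer, to be specified later, and let $a$ be an integer with $|\alpha-a/D_k|\le Q_k^{-3\kappa-3}$. Encode $(M,\tau,a)$ as a tuple $(m_1,\dots,m_r)\in\{1,\dots,M\}^r$ of fixed length, consisting of three copies of $M$, the number $\tau$, and the sign and shifted base-$M$ digits of $a$. Apply Lemma~\ref{lem:lattice} with $\alpha'=a/D_k$. The \emph{constants of $(k,a)$} are the following elements of $\Lambda$:
\begin{itemize}
\item the unit $\hd=[(\delta_k,0)]_{Q_k}$ and its multiples $m_1\hd,\dots,m_r\hd$;
\item the generators $g_i$ for $Q_k$, and the generators $g_i'$ for $Q_k^3$;
\item $\zeta=[\delta_k(-a,D_k)]_{Q_k}$;
\item $F=[T_k(\tilde x_1,\tilde x_2)]_{Q_k^3}$, where $\tilde x_i=2^{-n}x_i(n)$ and $n=\lceil\log_2(T_kQ_k^3)\rceil$.
\end{itemize}
As the $j_k$ grow geometrically, $n=O(\log M)$. So the constants can be computed in space $O(\log M)$ and time $M^{o(1)}$. The elements $\hd$, $m_i\hd$ and $g_i$ have $Q_k$-norm $O(M^5)$, and $\|F-T_k(x_1,x_2)\|_{Q_k^3}=O(1)$. As real numbers,
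\begin{equation}\label{eq:sizes}
\begin{gathered}
\hd=(1+o(1))\delta_k,\qquad g_i=o(\delta_k),\qquad \zeta=(D_k\alpha-a+o(1))\delta_k,\\
g_i'=O(\delta_k^3),\qquad F=T_kx+O(\delta_k^3).
\end{gathered}
\end{equation}

\subsection{The procedure}
A \emph{scheme} is a graph with numbered vertices and colored edges, together with a list of registers that includes three called the \emph{probe}, $\src$ and $\tgt$. Each edge has a formal increment and a formal reward. Each coordinate of the increment is an integer combination of the \emph{names} $\hd$, $m_i\hd$ and $g_i$; in the probe coordinate the name $\zeta$ may also occur. The reward is $F$ plus an integer combination of the names $g_i'$. A scheme is a finite object that does not depend on $k$, and we let $\tau$ be its code number. Substituting the constants of $(k,a)$ for their names gives an increment $v_k(e,a)$ and a reward $f_k(e,a)$.

The procedure below outputs a stream of signed names, with a separator when it moves on to the next register. To \emph{send} a combination $\sum n_i\gamma_i$ of constants, it puts $n=\max|n_i|$. For $h=1,\dots,n$ and each $i$, it outputs $\gamma_i$ with the coefficient $\lfloor hn_i/n\rfloor-\lfloor(h-1)n_i/n\rfloor\in\{0,\pm1\}$. Every partial sum then has absolute value at most
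\begin{equation}\label{eq:line}
\Bigl|\sum n_i\gamma_i\Bigr|+2\sum|\gamma_i|.
\end{equation}

The input is $(M_k,\tau,a)$, where $a$ is a $k$-approximant. The symbols $\hd,\zeta,F,g_i,g_i'$ denote the constants of $(k,a)$.
\begin{enumerate}
\item Guess an edge $e$ of the scheme $\tau$, and an integer $a^+$ of the color of $e$ with $|a^+/D_{k+1}-a/D_k|\le4/D_k$. Compute the constants of $(k,a)$ and of $(k+1,a^+)$, and $\psi=[\delta_k(-a^+,D_{k+1})]_{Q_k}$.
\item Send $\psi+\hd$ to the probe and request a \emph{test $+$}. Send $-2\hd$ and request a \emph{test $-$}. Then send $\hd-\psi$ plus the probe coordinate of $v_{k+1}(e,a^+)$. This step uses $\zeta$ and the $g_i$.
\item Using the $g_i$, send to each other register its coordinate of $v_{k+1}(e,a^+)$. For $\src$, subtract $20s(e)\hd$ from this amount. For $\tgt$, add $20t(e)\hd$ to it.
\item Using the $g_i'$, send $f_{k+1}(e,a^+)-N_kF$ to the reward.
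\end{enumerate}
Every allowed guess satisfies $|\alpha-a^+/D_{k+1}|\le7/D_k$. So by \eqref{eq:scales} the constants of $(k+1,a^+)$ are defined, and all coordinates of $v_{k+1}(e,a^+)$ except the probe coordinate are $O(M_{k+1}\delta_{k+1})=o(\delta_k)$. By \eqref{eq:line} we get the following fact.
\begin{itemize}
\item[$(*)$] In each register other than the probe, $\src$ and $\tgt$, all partial sums of the output are $o(\delta_k)$.
\end{itemize}
The tests will check the guess $a^+$, because
\begin{equation}\label{eq:psi}
\psi=(D_{k+1}\alpha-a^++o(1))\delta_k.
\end{equation}

\begin{lemma}\label{lem:machine}
There is a counter machine $\U$ without self-loops, whose edges may each carry one output symbol and whose vertices may request tests, with the following properties. Each edge is \emph{early} or \emph{late}, and no walk has an early edge after a late one. Moreover, for each scheme $\tau$, all large $k$ and each $k$-approximant $a$, the runs on the input $(m_1,\dots,m_r)$ satisfy:
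\begin{enumerate}
\item Every run carries out an initial part of the procedure.
\item Every accepting run carries out all of it, has $\ell(M)$ early and $\ell(M)$ late edges, and ends with all counters zero.
\item Every allowed guess $(e,a^+)$ is made by an accepting run whose counters never exceed $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $O(M^{J-2})$ outputs suffice. By \eqref{eq:normchange}, the amounts in step 3 have $Q_k$-norm $O(M^{2\kappa}M_{k+1}^5)=O(M^J)$. Since $T_{k+1}=N_kT_k$, the amount in step 4 has $Q_k^3$-norm $O(M^{6\kappa}M_{k+1}^3+N_k)=O(M^J)$.

For step 2, let $\zeta^+$ be the constant $\zeta$ of $(k+1,a^+)$. Put $E=D_{k+1}/D_k$ and $E'=E\delta_{k+1}/\delta_k$. These are integers of size $O(M^{J-4})$. We have
\[
(-a^+,D_{k+1})=E(-a,D_k)+(Ea-a^+,0),\qquad |Ea-a^+|\le4E.
\]
Hence $\psi-E\zeta$ and $\zeta^+-E'\zeta$ have $Q_k$-norm $O(EM^4+M^{2\kappa})=O(M^J)$. In all three steps, Lemma~\ref{lem:lattice}(2) now gives the bound $O(M^{J-2})$.

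So a nondeterministic Turing machine carries out the procedure in time $M^{J-2+o(1)}$ and space $C\log M$. The scheme contributes only an additive constant to the space, so $C$ does not depend on $\tau$ once $k$ is large. We simulate this machine by counters in the standard way \cite{Min,FMR}. Cut the tape into boundedly many blocks of about $\frac12\log_2M$ bits. Store each block in a counter, splitting the block under the head between two counters. One step is then a bounded number of doublings, halvings and transfers. It takes time $O(M)$ and keeps the counters below $M$. The whole simulation, including reading the input and finally emptying the counters, takes time $M^{J-1+o(1)}<\ell(M)$.

Run the simulation in lockstep with one copy of the clock, letting it idle after it accepts. These are the early edges. When both have finished, run a second copy of the clock. These are the late edges.
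\end{proof}

\subsection{The scheme}
We now define one particular scheme and let $\tau$ be its code number. There is no circularity: $\U$ does not depend on $\tau$, and the scheme refers to $\tau$ only through one of the names $m_i\hd$.

The registers are the probe, $\src$, $\tgt$, the counters of $\U$, a \emph{drift} register and four \emph{flags}. Replace $\U$ by its product with a finite automaton that counts separators, so that each edge knows where its output goes. Delete the edges that would send $\pm\zeta$ to a register other than the probe; no run uses them.

The graph contains six disjoint copies, one of each color, of
\[
\en_0\to\en_1\to\dots\to\en_6\to\U\to\ex_0\to\ex_1\to\dots\to\ex_6,
\]
where $\U$ is entered at its initial vertex and left at its final vertex. The edges of these copies are called \emph{ordinary}, and the two paths are the \emph{entry path} and the \emph{exit path}. Number all the vertices $1,\dots,n$. For each copy and each vertex $u$ of the whole graph, add a \emph{call} $u\to\en_0$ and a \emph{return} $\ex_6\to u$, both with the color of the copy.

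To each vertex $u$ we attach an integer vector $\chi(u)$. Its flags are
\[
\bigl(10u,\ 10(n+1-u),\ 10u,\ 10(n+1-u)\bigr)
\]
and its other coordinates are $0$, with the following exceptions.
\begin{itemize}
\item The first two flags are $1$ at $\en_1$ and $\ex_1$, and $-1$ at $\en_2$ and $\ex_2$.
\item The last two flags are $1$ at $\en_4$ and $\ex_4$, and $-1$ at $\en_5$ and $\ex_5$.
\item The counters, the probe and $\tgt$ are $1$ at $\en_4$ and $-1$ at $\en_5$.
\item The register $\src$ is $1$ at $\ex_4$ and $-1$ at $\ex_5$.
\item The counters are $-10$ at all vertices of $\U$.
\end{itemize}
The increments are as follows.
\begin{itemize}
\item A call from $u$ adds $\chi(\en_0)\hd$, and also adds $20u\hd$ to $\src$.
\item A return to $u$ adds $-\chi(\ex_6)\hd$, and also adds $-20u\hd$ to $\tgt$.
\item An ordinary edge $u\to u'$ adds $(\chi(u')-\chi(u))\hd$.
\item The edge entering $\U$ also adds $20m_i\hd$ to the $i$th input counter, for each $i$.
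\item An edge of $\U$ also adds $20\hd$ times its counter changes. It adds $\hd$ to the drift if it is early and $-\hd$ if it is late. It adds its output $\pm g_i$ or $\pm\zeta$, if any, to the appropriate register.
\end{itemize}
The reward of an edge is $F$, plus its output $\pm g_i'$ if it has one.

The box $O_u$ consists of the points of $[-1,1]^I$ that satisfy the following weak sign conditions. Outside $\U$, each register in which $\chi(u)$ is nonzero has the sign of $\chi(u)$. In $\U$, the flags and the counters declared positive are $\ge0$, and the counters declared zero are $\le0$. The probe is $\ge0$ at a test $+$ and $\le0$ at a test $-$.

Let $\cR_k$ be the register system with these boxes, and with $v_k(e)=v_k(e,a)$ and $f_k(e)=f_k(e,a)$, where $a$ is the $k$-approximant of the color of $e$. By \eqref{eq:sizes},
\begin{equation}\label{eq:excess}
f_k(e)=T_kx+O(\delta_k^3).
\end{equation}

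A \emph{macro} for an edge $e$ is a walk in $\cR_k$ of length $N_k$ from $s(e)$ to $t(e)$, with total increment $v_{k+1}(e)$ and total reward $f_{k+1}(e)$. A \emph{frame} is a walk made of a call, then ordinary edges, then a return. All edges of a frame have the same color.

\begin{lemma}\label{lem:macro}
Suppose that the part of a frame inside $\U$ is an accepting run with guess $(e,a^+)$. If the frame goes from $s(e)$ to $t(e)$ and $a^+$ is a $(k+1)$-approximant, then the frame is a macro for $e$.
\end{lemma}
\begin{proof}
Its length is $2\ell(M)+16=N_k$. The terms involving $\chi$ telescope, the counter changes cancel the input, and the early and late drifts cancel. The extra terms in $\src$ and $\tgt$ cancel those of step 3. The remaining increment is $v_{k+1}(e,a^+)=v_{k+1}(e)$. By step 4, the reward is $f_{k+1}(e)$.
\end{proof}

\subsection{Feasible walks}

\begin{lemma}\label{lem:honest}
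Let $k_0$ be large. For each $k_1\ge k_0$, the system $\cR_{k_0}$ has a $0$-feasible walk of length $T_{k_1}/T_{k_0}$ and reward $T_{k_1}x+O(1)$.
\end{lemma}
\begin{proof}
The \emph{best color} at level $k$ is the color of the integer nearest to $D_k\alpha$. By downward induction on $k$, we build $0$-feasible walks in $\cR_k$ of the best color. Their states will have drift at most $\sum_{i\ge k}N_i\delta_i$ in absolute value, and all other coordinates $O(M_k\delta_k)$. By \eqref{eq:scales}, such states lie in $[-1,1]^I$. At level $k_1$, take a single call from the state $0$.

Given the walk at level $k+1$, replace each edge $e$ by a frame of the best color at level $k$ from $s(e)$ to $t(e)$. Inside $\U$, use the run of Lemma~\ref{lem:machine}(3) that guesses $e$ and the integer nearest to $D_{k+1}\alpha$. This frame is a macro, so the states between frames are those of the given walk. Apart from the drift, their coordinates are $O(M_{k+1}\delta_{k+1})=o(\delta_k)$.

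It remains to check the interior vertices $u$ of a frame. By $(*)$ and step 3, a register other than the probe that is subject to a sign condition equals its coordinate of $\chi(u)\hd$ up to $o(\delta_k)$. The exception is a counter inside $\U$ with content $m$, which equals $(20m-10)\hd+o(\delta_k)$. In both cases the sign is correct. The probe equals $\pm\hd+o(\delta_k)$ at $\en_4,\en_5$, and $\psi\pm\hd+o(\delta_k)$ at the two tests. Its sign is correct because $|\psi|\le(\frac12+o(1))\delta_k$ by \eqref{eq:psi}. The bounds on the states follow from Lemma~\ref{lem:machine} and \eqref{eq:line}.

The total reward does not change from level to level, so \eqref{eq:excess} at level $k_1$ completes the proof.
\end{proof}

The key point is a converse, valid for arbitrary initial contents of the registers.

\begin{lemma}\label{lem:rigid}
Every $(\delta_k/10)$-feasible walk in $\cR_k$ is a concatenation of macros, apart from a prefix and a suffix of length $O(1/\delta_k)$.
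\end{lemma}
\begin{proof}
We measure states in units of $\delta_k$. Then $\hd=1+o(1)$, the sign conditions hold up to $0.1$, and all coordinates are bounded by $B=2/\delta_k$. Let $\Phi$ denote the sum of the four flags. At every vertex, $\Phi(\chi(u))\ge10(n+1)-2>100$.

\emph{(a) A stretch of ordinary edges has length $O(B)$.} An early edge raises the drift by $1+o(1)$, a late edge lowers it by $1+o(1)$, and the early edges come first.

\emph{(b) Calibration.} Along an entry or exit path, the state minus $\chi(u)\hd$ is constant. The sign conditions at the vertices where $\chi$ is $1$ and $-1$ bound this constant from both sides. So if a call is followed by the whole entry path, then just before the call the flags, the counters, the probe and $\tgt$ have absolute value at most $1.2$. If a return is preceded by the whole exit path, then just after the return the same holds for the flags and $\src$.

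\emph{(c) After a whole exit path and a return, the next edge can only be a call.} No ordinary edge or return has one endpoint where the first two flags are exceptional and another where the last two are. So for such an edge, one pair of flags is given by the general formula at both endpoints, and is required to be $\ge0$ at the target. A return lowers both flags of this pair by at least $10-o(1)$. An ordinary edge has distinct endpoints, so it lowers one of them by at least $10-o(1)$. By (b), either case violates a sign condition.

\emph{(d) If the ordinary edges after a call enter $\U$, they follow a run.} Use induction along the walk; the declarations at the initial vertex are true. Suppose that the walk in $\U$ is a run so far, and that after the next edge a counter has content $m\ge0$. By (b) and $(*)$, its register differs from $(20m-10)\hd$ by at most $1.2+o(1)$. The sign condition therefore forces the next declaration to be true.

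Let $\xi$ be the state before a call. By (d) and $(*)$, at each vertex $u$ of the following ordinary stretch the flags agree with those of $\xi+\chi(u)$ up to $o(1)$. We obtain:

\emph{(e) If two successive calls have no return between them, then $\Phi$ before the second exceeds $\Phi$ before the first by at least $99$.}

\emph{(f) A stretch containing no frame has length $O(B)$.} Such a stretch consists of a part with no calls, followed by a part that begins with a call and has no returns.

In the second part there are $O(B)$ calls, by (e). By (b), a call is followed by the whole entry path only if $|\Phi|\le4.8$ before it, and by (e) this happens at most once. So (a) bounds the length of this part by $O(B)$.

In the first part, (c) shows that a return other than the last edge is not preceded by a whole exit path. Between two successive such returns, the walk therefore goes from a vertex $u$ of an exit path to its end. Together with the second return, this lowers $\Phi$ by $\Phi(\chi(u))\hd>99$. So there are $O(B)$ of these short pieces. Only boundedly many other ordinary stretches remain, and (a) applies to them.

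\emph{(g) The frames of the walk are consecutive.} After a frame we have $|\Phi|\le4.8$, and the next edge is a call. Suppose that the following ordinary stretch ends with another call. By (e), $\Phi>4.8$ before that call. By (b), its entry path is not completed, so it can only be interrupted by a further call, with $\Phi$ larger still. Hence no frame ever occurs again.

By (f) and (g), the walk is a concatenation of frames, apart from $O(B)$ edges at each end. Discard also the first and the last frame, which have length $O(B)$ by (a). By (d), each remaining frame contains an accepting run, say with guess $(e,a^+)$. Suppose that the frame goes from $u$ to $u'$.

Apply (b) to this frame and its two neighbors. It shows that $\src$ and $\tgt$ have absolute value at most $1.2$ at both ends of the frame. The frame changes these registers by $20(u-s(e))+o(1)$ and $20(t(e)-u')+o(1)$. Hence $u=s(e)$ and $u'=t(e)$. The probe starts with absolute value at most $1.2$, so the two tests give $|\psi|\le2.3+o(1)$. By \eqref{eq:psi}, $a^+$ is a $(k+1)$-approximant. The frame is a macro by Lemma~\ref{lem:macro}.
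\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Take $k_0$ large and write $T=T_{k_0}$. Consider the game given by Lemma~\ref{lem:game} for $\cR_{k_0}$ and $K=1$. By Lemma~\ref{lem:honest}, its value is at least $Tx$. For the reverse inequality we show that every word $w$ satisfies
\begin{equation}\label{eq:goal}
f_{k_0}(w)\le Tx|w|+\Gamma(w)+1.
\end{equation}
For each $k\ge k_0$, apply Lemma~\ref{lem:marks} with $\varepsilon=\delta_k/10$. This gives a set $Z_k$ of at most $10\Gamma(w)/\delta_k$ positions in $w$.

We parse $w$ level by level. A \emph{letter of level $k_0$} is a letter of $w$. A \emph{letter of level $k+1$} is an edge $e$ standing for consecutive letters of level $k$ that spell a macro for $e$. Thus a letter $e$ of level $k$ covers $T_k/T$ letters of $w$. These form a walk from $s(e)$ to $t(e)$ with increment $v_k(e)$ and reward $f_k(e)$.

At stage $k$ we hold some disjoint \emph{pieces}, each a word of consecutive letters of level $k$. At stage $k_0$ the only piece is $w$. We first discard the letters that cover a position of $Z_k$, splitting the pieces there. Each resulting piece covers a $(\delta_k/10)$-feasible walk in $\cR_{k_0}$. The boxes do not depend on the level, so the piece is itself a $(\delta_k/10)$-feasible walk in $\cR_k$. We discard the prefix and suffix given by Lemma~\ref{lem:rigid}. The rest becomes a single piece of level $k+1$. After finitely many stages everything has been discarded.

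At stage $k$ there are at most $1+\sum_{i\le k}|Z_i|=O((1+\Gamma(w))/\delta_k)$ pieces. So $O((1+\Gamma(w))/\delta_k^2)$ letters of level $k$ are discarded. The discarded letters partition $w$. By \eqref{eq:excess}, one of level $k$ contributes $O(\delta_k^3)$ to $f_{k_0}(w)-Tx|w|$. Therefore
\[
f_{k_0}(w)-Tx|w|\le C(1+\Gamma(w))\sum_{k\ge k_0}\delta_k,
\]
where $C$ does not depend on $k_0$ or $w$. For large $k_0$ this gives \eqref{eq:goal}. So the value is $Tx$, and dividing all payoffs by $T$ gives a game with value $x$.

Finally we check the coefficients. As vectors in $\Z^2$, the constants of level $k_0$ are $O(D_{k_0})$, except for $F=T(x_1,x_2)+O(D_{k_0})$. By \eqref{eq:payoff}, each payoff of the final game has coefficients $(x_1,x_2)+O(D_{k_0}/T_{k_0})$. The error tends to $0$, because $D_{k+1}/D_k=o(N_k)$.
\end{proof}

\section{Restrictions on the values, and non-improvable paths}\label{sec:restrictions}

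The Diophantine hypothesis of Theorem~\ref{thm:values} is necessary. For rational $\alpha$ all values are rational by \cite{MY}. For Liouville $\alpha$, the next statement shows that $\sqrt2$ is not a value. Its proof is a quantitative form of the finiteness argument in \cite{Gau,DGM,MY}.

\begin{prop}\label{prop:liouville}
If $\alpha$ is a Liouville number, then the value of a game with payoffs in $\Q+\Q\alpha$ is rational or Liouville.
\end{prop}
\begin{proof}
We may assume that the payoffs lie in $\Lambda$. Replace $\alpha$ by a nearby fraction $p/q$, and let $V'$ be the new value. Then $|V-V'|=O(|\alpha-p/q|)$. Multiplying the new payoffs by $q$ gives integers of size $O(q)$.

For a walk of Alice in this integer game, list the costs of Bob's cheapest replies ending at each vertex of $G$, and subtract their minimum. By primitivity the entries of this vector are $O(q)$. So the pair formed by the vector and Alice's last vertex takes $O(q^{|\cV{G}|})$ values. This pair and Alice's next edge determine the next pair and the change in the minimum. Hence $qV'$ is the largest mean weight of a cycle in a graph with integer weights and $O(q^{|\cV{G}|})$ vertices. Thus $V'$ has denominator $O(q^{|\cV{G}|+1})$. Since $|\alpha-p/q|$ can be made smaller than any fixed negative power of $q$, the number $V$ is rational or Liouville.
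\end{proof}

A complexity hypothesis is necessary too.

\begin{prop}\label{prop:space}
If all payoffs of a game are easy, then its value is computed by a nondeterministic Turing machine in space $O(n)$.
\end{prop}
\begin{proof}
Approximate the payoffs to $n+C$ binary places and put $m=2^{n+C}$, for a large constant $C$. By \eqref{eq:rate}, it suffices to find $V_m$ for the approximate game. To verify that $V_m\ge r$, guess Alice's walk one edge at a time, storing the costs of Bob's cheapest replies ending at each vertex. This uses space $O(n)$. Nondeterministic linear space is closed under complement \cite{Imm,Sze}, so $V_m\le r$ can be verified as well. We may therefore guess $V_m$ and verify it.
\end{proof}

We turn to optimal strategies. Attach to each walk of Alice the matrix of costs of Bob's cheapest replies with given endpoints. In \cite{MY}, her walk is called \emph{non-improvable} if no walk with the same length and endpoints has a matrix that is strictly larger in every entry. The shift $Y^\dagger_{(H,G)}$ consists of the pairs of bi-infinite walks in which each segment of Alice is non-improvable, and each segment of Bob is a cheapest reply with its endpoints. It is nonempty by the compactness argument of \cite[Lemma 5.1]{MY}, which does not use integrality. The following answers \cite[Question 6.2]{MY}.

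\begin{cor}
There is a game with payoffs in $\Q(\sqrt2)$ for which $Y^\dagger_{(H,G)}$ has no periodic point and is not sofic.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:values}, there is such a simple game with value $\pi$. For a long walk $w$, all entries of its matrix are $\val(w)+O(1)$. So a non-improvable walk of length $n$ has $\val(w)=V_n+O(1)$, and every point of $Y^\dagger_{(H,G)}$ has mean payoff $\pi$. A periodic point would have mean payoff in $\Q(\sqrt2)$. Finally, every nonempty sofic shift has a periodic point.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:concluding}

Theorem~\ref{thm:dichotomy} covers all cost functions, but our description of the set of values is not complete. Over any real number field other than $\Q$, every easy number is the value of a game, and by Proposition~\ref{prop:space} every value is computable in nondeterministic linear space. These two conditions differ only in the running time, which is $2^{o(n)}$ in the first and $2^{O(n)}$ in the second.

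\begin{quest}
Is there an exact complexity-theoretic description of the values of games with algebraic payoffs?
\end{quest}

For Liouville $\alpha$, Example~\ref{ex:rotation} gives values outside $\Q+\Q\alpha$. Proposition~\ref{prop:liouville} rules out the analogue of Theorem~\ref{thm:values}, and we do not know whether the field $\Q(\alpha)$ is always left.

\begin{quest}
For every Liouville number $\alpha$, is there a game with payoffs in $\Q+\Q\alpha$ whose value lies outside $\Q(\alpha)$?
\end{quest}

\end{document}
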